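\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{The Order of a BFC Group With Trivial Centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group with trivial centre whose conjugacy classes have
at most $n$ elements, where $n>1$. We prove that
$|G|<n^{(1/4)\log_3 n+126}$, and that the coefficient $1/4$ cannot
be lowered. This solves, up to a factor polynomial in $n$, a problem
of Gorshkov. We also construct perfect groups with trivial centre
and order greater than $n^{(1/128)\log_2 n}$. These disprove a 1977
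conjecture of Neumann and Vaughan-Lee, Problem 20.30 of The Kourovka
Notebook, which predicts the bound $n^2$ for such groups. The upper
bound is obtained by averaging dimensions of fixed point spaces over
cosets, a method of Guralnick and Mar\'oti.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $n$ a positive integer. We call $G$ an
$n$-BFC group if no conjugacy class of $G$ has more than $n$
elements; we do not require the bound to be attained. Logarithms
are to base $2$ unless another base is shown. An $n$-BFC group with
trivial centre is finite. Indeed $G'$ is finite by a theorem of
B.~H.~Neumann \cite{N1}, and so the second centre has finite index
by a theorem of P.~Hall \cite{H}. We ask how large such a group can
be.

In 1977 P.~M.~Neumann and Vaughan-Lee \cite{nv} conjectured that a
perfect $n$-BFC group with trivial centre has order at most $n^2$.
The conjecture is Problem 20.30 of The Kourovka Notebook
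\cite{Kourovka}. For groups with no non-trivial abelian normal
subgroup, Segal and Shalev \cite{SS} obtained $|G|<n^4$, and
Guralnick and Mar\'oti \cite{GM} obtained $|G|<n^2$. Assuming only
that the centre is trivial, Gorshkov \cite{Go} recently proved
$|G|\le n^{64(\log n)^5}$. He raised the problem of finding the
exact bound, conjectured that it is $n^2-n$, and asked whether it
is at least polynomial. A somewhat better estimate can be assembled
from the literature. Podoski and Szegedy \cite{PS} showed that
$|G:Z(G)|\le |G'|^{c\log|G'|}$ for capable groups, with $c$ an
absolute constant. Together with the bound
$|G'|<n^{(1/2)(7+\log n)}$ of \cite{GM}, this gives
$|G|\le n^{O((\log n)^3)}$ when $Z(G)=1$. Our main result
determines the exponent up to an additive constant.

\begin{thm}
\label{t1} Let $G$ be an $n$-BFC group with trivial centre, where
$n>1$. Then
$$|G|<n^{(1/4)\log_3 n+126}.$$
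\end{thm}

For every $n\ge3$ there is a metabelian $n$-BFC group with trivial
centre and order greater than $n^{(1/4)\log_3 n}$. To see this,
choose $m$ with $3^m\le n<3^{m+1}$, put $V=\FF_3^m$, and let $B$ be
a subspace of dimension $\lfloor m/2\rfloor$. The maps
$\pm(1+\phi)$, where $\phi$ is a linear map from $V$ to $B$ that
vanishes on $B$, form an abelian group $H$ of order
$2\cdot3^{\lfloor m^2/4\rfloor}$. Let $T_m=V\rtimes H$. Since
$-1\in H$, we have $Z(T_m)=1$ and $T_m'=V$. So all classes of $T_m$
have at most $3^m\le n$ elements, while
$$|T_m|>3^{m+m^2/4}\ge 3^{(m+1)^2/4}>n^{(1/4)\log_3 n}.$$
Moreover $T_m$ needs at least $\lfloor m^2/4\rfloor$ generators.
Thus Gorshkov's conjecture fails, and the three questions that end
\cite{Go} have negative answers. (They ask for a polynomial bound,
for the bound $n^2-n$ in solvable groups, and for a bound on the
number of generators linear in $\log n$.) The groups $T_m$ come
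from Schur's commutative matrix algebras \cite{Sch}, and we claim no
novelty for them. Superpolynomial growth in terms of $|G'|$ is
already known for capable groups \cite{PS}.

Perfect groups grow in the same way.

\begin{thm}
\label{t2} For every $n\ge2^{36}$ there is a perfect $n$-BFC group
$G$ with trivial centre such that $|G|>n^{(1/128)\log n}$.
\end{thm}

Hence the conjecture of Neumann and Vaughan-Lee is false, and it
remains false if $n^2$ is replaced by any polynomial. The proof
exhibits a counterexample inside $\SL(24,4)$. By Theorems \ref{t1}
and \ref{t2}, the largest order of a perfect $n$-BFC group with
trivial centre is $n^{\Theta(\log n)}$. We do not determine the
best coefficient of $\log n$ for perfect groups.

In both families of examples one module occurs many times as a chief
factor. The next result shows that this is the only obstruction to a
polynomial bound.

\begin{thm}
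\label{t3} Let $G$ be an $n$-BFC group with trivial centre, where
$n>1$. Suppose that no $G$-module occurs more than $\mu$ times among
the non-central abelian factors of a chief series of $G$. Then
$|G|<n^{\mu+5}$.
\end{thm}

The exponent has to be linear in $\mu$, since for $T_m$ we may take
$\mu=m$ and $n=3^m$, and then $|T_m|>n^{\mu/4+1}$.

The upper central series of a BFC group $G$ stops after finitely
many steps, by the theorems of Neumann and Hall quoted above. Let
$Z_\infty(G)$ be its last term. If $G$ is perfect then
$Z_\infty(G)=Z(G)$ by Gr\"un's lemma. Applying Theorem \ref{t1} to
$G/Z_\infty(G)$ we get

\begin{cor}
\label{c1} If $G$ is an $n$-BFC group with $n>1$, then
$|G:Z_\infty(G)|<n^{(1/4)\log_3 n+126}$. If $G$ is also perfect,
the same bound holds for $|G:Z(G)|$.
\end{cor}

A conjugacy class lies in a coset of $G'$. So we also obtain the
best constant in the inequality of Podoski and Szegedy for groups
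with trivial centre.

\begin{cor}
\label{c2} If $Z(G)=1$ and $G'$ has finite order $r>1$, then
$|G|<r^{(1/4)\log_3 r+126}$. The groups $T_m$ show that $1/4$ cannot
be replaced by a smaller number.
\end{cor}

The proof of Theorem \ref{t1} is built on the main idea of
\cite{GM}. A lower bound for the \emph{average} codimension of fixed
point spaces, over the group or over a coset, can be added up along
a normal series. It therefore yields one element whose class is
large on account of all the factors at once. In \cite{GM} this is
used to show that the non-central chief factors have total order
less than $n^2$. Our task is to control the central ones.

We show that, apart from a polynomial factor, the central chief
factors are accounted for by the edges of a graph. Its vertices are
non-central chief factors, and its edges join isomorphic ones. This
step uses cocycles in the manner of Aschbacher and Guralnick
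\cite{AG}. Averaging over cosets then shows that after a few edges
are removed the graph has few triangles, which gives the coefficient
$1/4$. A second average, over cosets of the centralizer of the
dominant chief factor, gives the base $3$ of the logarithm.

The upper bounds depend on the Classification of Finite Simple
Groups, through Theorem \ref{GM} below and the fact that finite
simple groups are generated by two elements \cite{St, AG}. The
examples do not. No attempt has been made to reduce the constant
$126$.

\section{Proof of Theorem \ref{t1}}

Throughout this section $G$ is a finite $n$-BFC group with $n>1$,
and $\ell=\log n$. Actions are on the right, modules are written
additively, and dimensions are taken over the prime field. If $X$ is
a finite $G$-module or a quotient of two normal subgroups of $G$,
put
$$\rho(g,X)=\log|X:C_X(g)|,\qquad
\avg(S,X)=\frac1{|S|}\sum_{g\in S}\rho(g,X)$$
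for $g\in G$ and $\emptyset\ne S\subseteq G$. For an $\FF_pG$-module
$V$ we have $\rho(g,V)=\dim[V,g]\cdot\log p$. If $X_1,\dots,X_r$ are
the factors of a series of normal subgroups of $G$, then
$|C_G(g)|\le\prod_j|C_{X_j}(g)|$. Hence, for every non-empty
$S\subseteq G$,
\begin{equation}
\label{add} \sum_{j=1}^r\avg(S,X_j)\le\ell.
\end{equation}
Similarly, $\dim[V,g]$ is at least the sum of the corresponding
dimensions for the factors of any series of submodules of $V$.

We quote two results from \cite[Theorems 1.1 and 1.10]{GM}. For the
second see also \cite[Theorem 10]{GR}.

\begin{thm}[Guralnick and Mar\'oti]
\label{GM} {\rm (a)} If $N$ is a normal subgroup of $G$ with no
trivial composition factor on the finite $\FF_pG$-module $V$, then
$\avg(Ng,V)\ge(1/2)\log|V|$ for all $g\in G$.

{\rm (b)} The Fitting subgroup $F(G)$ satisfies $|G:F(G)|<n^2$.
\end{thm}

Let $\mathcal U$ be a set of representatives for the $G$-isomorphism
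classes of non-central abelian chief factors of $G$. For
$U\in\mathcal U$, let $m_U$ be the number of factors isomorphic to
$U$ in a chief series, and put
$$q_U=|\End_G(U)|,\qquad x_U=m_U\log|U|.$$
By \eqref{add} and Theorem \ref{GM}(a) with $N=G$,
\begin{equation}
\label{sumx} \sum_{U\in\mathcal U}x_U\le2\ell.
\end{equation}
We need a quadratic version of this inequality. Define
$$w_U=\begin{cases}
(1/4)\,m_U^2\log q_U&\text{if }\dim U\le12,\\
(1/2)\,m_U^2\log|U|&\text{if }\dim U\ge13.
\end{cases}$$

\begin{lem}
\label{quad} $\sum_{U\in\mathcal U}w_U\le\ell^2/(4\log3)$.
\end{lem}

\begin{proof}
Put $y_U=(4w_U\log3)^{1/2}$. We must show that
$\sum y_U^2\le\ell^2$, and we may assume that $\mathcal U$ is not
empty. If $\dim U\ge13$ then $\log|U|>8\log3$, so $y_U\le x_U/2$. If
$\dim U\le12$, write $|U|=q_U^d$. Then
$$y_U^2=\frac{\log3}{d^2\log q_U}\,x_U^2.$$
It follows that $y_U\le x_U/2$ except possibly in two cases:
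\begin{enumerate}
\item[(i)] $d=1$. Here $G/C_G(U)$ is cyclic, $q_U\ge3$ and
$y_U\le x_U$.
\item[(ii)] $d=q_U=2$. Here $G/C_G(U)=\GL(2,2)\cong S_3$ and
$y_U\le(3/4)x_U$.
\end{enumerate}

Choose $W\in\mathcal U$ with $y_W$ as large as possible. We claim
that
\begin{equation}
\label{claim} y_W+\frac12\sum_{U\ne W}x_U\le\ell.
\end{equation}
If $y_W\le x_W/2$ this follows from \eqref{sumx}. So let $W$ be as
in (i) or (ii), and put $C=C_G(W)$. In case (i) let $S=Cg$, where
$Cg$ generates $G/C$. In case (ii) let $S=Cg\cup Ch$, where $Cg$ and
$Ch$ have orders $3$ and $2$ in $G/C$.

Let $U\in\mathcal U$. If $C$ acts non-trivially on $U$, then it has
no trivial composition factor on $U$ by Clifford's theorem, and
Theorem \ref{GM}(a) gives $\avg(S,U)\ge(1/2)\log|U|$. Suppose that
$C$ acts trivially on $U$. In case (i) we have $C_U(g)=0$. In case
(ii) either $C_U(g)=0$, or $g$ acts trivially and $C_U(h)=0$. So
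again $\avg(S,U)\ge(1/2)\log|U|$. For $W$ itself, $\avg(S,W)$ equals
$\log|W|$ in case (i) and $(3/4)\log|W|$ in case (ii). Now
\eqref{add}, applied to a chief series, gives \eqref{claim}.

Since $y_U^2\le y_Wx_U$ for all $U$, we conclude that
$$\sum_U y_U^2\le y_W^2+2y_W(\ell-y_W)=\ell^2-(\ell-y_W)^2\le\ell^2.
\qedhere$$
\end{proof}

The next lemma gives a lower bound for the average even when all
composition factors of the module are trivial.

\begin{lem}
\label{tri} Let $V$ be a finite $\FF_pG$-module, let
$v_1,\dots,v_t\in V$, and let $K_1,\dots,K_t$ be subgroups of $G$.
Suppose that $K_a$ fixes $v_b$ whenever $a<b$, and that the
$K_a$-orbit of $v_a$ has at least $p^t$ elements for each $a$. Then
the mean of $\dim[V,g]$ over $g\in G$ is at least $t/2$.
\end{lem}

\begin{proof}
Let $D_a(g)$ be the span of the vectors $v_b^g-v_b$ with $b>a$. It
has at most $p^{t-1}$ elements and depends only on the coset $K_ag$.
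As $g$ runs through this coset, $v_a^g$ is uniformly distributed on
a set of size at least $p^t$. So $v_a^g-v_a\notin D_a(g)$ for at
least half of the elements $g$ of $G$. For each $g$, the number of
indices $a$ with this property is at most $\dim[V,g]$. Summing over
$a$ gives the result.
\end{proof}

From now on assume that $Z(G)=1$, and write $F=F(G)$. We construct
normal subgroups
$$1=Z_0<N_1\le Z_1<N_2\le Z_2<\dots<N_s\le Z_s=F$$
of $G$ such that
\begin{equation}
\label{nocentre} (F/Z_i)\cap Z(G/Z_i)=1\quad\text{for all }i.
\end{equation}
Given $Z_{i-1}<F$, let $N_i/Z_{i-1}$ be a minimal normal subgroup of
$G/Z_{i-1}$ contained in $F/Z_{i-1}$. Define $Z_i$ by
$Z_i/N_i=(F/N_i)\cap Z_\infty(G/N_i)$. Then \eqref{nocentre} holds
for $i$. Put
$$U_i=N_i/Z_{i-1},\qquad V_i=Z_i/Z_{i-1}.$$
By \eqref{nocentre}, each $U_i$ is a non-central abelian chief
factor. Like every chief factor, it is centralized by $F$.

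In the next two lemmas $i$ is fixed. We write $U=U_i$, $V=V_i$ and
$C=C_G(U)$. We let $p$ be the prime dividing $|U|$, and we put
$R=O^p(G)$ and $q_U=|\End_G(U)|$.

\begin{lem}
\label{module} {\rm (a)} $V$ is an elementary abelian $p$-group,
$[V,R]\le U$, and $C_V(R)$ is trivial.

{\rm (b)} If $K\le C$ is normal in $G$, then $C_V(K)=C_V(K\cap R)$.

{\rm (c)} $|C_V(C)|\le|U|^2$.

{\rm (d)} $|\End_R(U)|\le|U|$.
\end{lem}

\begin{proof}
(a) The group $V$ is nilpotent. Its Hall $p'$-subgroup is
$G$-isomorphic to a subgroup of $V/U$, so it is hypercentral in
$G/Z_{i-1}$, and it is trivial by \eqref{nocentre}. Thus $V$ is a
$p$-group. Since $G$ stabilizes a series of $V/U$, it acts on $V/U$
as a $p$-group, and $[V,R]\le U$. If $C_V(R)$ were non-trivial, the
$p$-group $G/R$ would fix a non-trivial element of it, contrary to
\eqref{nocentre}. For $v\in V$ define $\delta_v\colon R\to U$ by
$\delta_v(r)=[v,r]$. As $V$ centralizes $U$, the map
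$v\mapsto\delta_v$ is a homomorphism from $V$ to the group of
functions from $R$ to $U$. Its kernel is $C_V(R)$. So $V$ is
elementary abelian, and we may treat it as an $\FF_pG$-module.

(b) Let $Y=C_V(K\cap R)$. Then $[K,R]$ centralizes $Y$, and $K$
centralizes $[Y,R]\le U$. By the three subgroups lemma
$[Y,K]\le C_V(R)=0$.

(c) Put $\bar R=RC/C$, which is non-trivial by (a). The map
$v\mapsto\delta_v$ embeds $C_V(C)$ in the group of cocycles
$Z^1(\bar R,U)$. So it is enough to show that
$|H^1(\bar R,U)|\le|U|$. We argue as in \cite{AG}. Let $M$ be a
minimal normal subgroup of $G/C$ contained in $\bar R$. Then
$C_U(M)=0$, so restriction embeds $H^1(\bar R,U)$ in $H^1(M,U)$. If
$M$ is abelian, then it is a $p'$-group and $H^1(M,U)=0$. Otherwise
write $U$ as a direct sum of irreducible $M$-modules $W$. For each
$W$, some simple direct factor $L$ of $M$ has $C_W(L)=0$, so
$H^1(M,W)$ embeds in $H^1(L,W)$. Since $L$ is generated by two
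elements, there are at most $|W|^2$ cocycles from $L$ to $W$, and
exactly $|W|$ of them are coboundaries. Hence $|H^1(M,W)|\le|W|$,
and (c) follows.

(d) Let $Y$ be a homogeneous component of the restriction of $U$ to
$R$, and let $I$ be its stabilizer in $G$. By Clifford's theorem $Y$
is an irreducible $I$-module. The irreducible $R$-submodules of $Y$
are the points of a projective space over a field of characteristic
$p$, so their number is prime to $p$. The $p$-group $I/R$ therefore
fixes one of them, and $Y$ is an irreducible $R$-module. Thus
$\End_R(U)$ is the product of the fields $\End_R(Y)$, and each of
these has order at most $|Y|$.
\end{proof}

For a chief factor $X=A/B$ of $G$ with $A\le C$, define the
$G$-module
$$S_i(X)=C_V(B)/C_V(A).$$

\begin{lem}
\label{section} Suppose that $S=S_i(X)$ is non-zero, and let
$v\in C_V(B)\setminus C_V(A)$.

{\rm (a)} $X$ is $G$-isomorphic to $U$, and $|S|\le|U|$.

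{\rm (b)} If $G$ acts trivially on $S$, then $|S|\le q_U$ and
$C_A(v)=B$.

{\rm (c)} If $G$ acts trivially on $S$, and $A=N_k$ and $B=Z_{k-1}$
for some $k$, then $C_{Z_k}(v)=Z_{k-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{module}(b) we have $A\cap R\not\le B$, so
$A=B(A\cap R)$. Hence, for $u\in C_V(B)$, the formula
$\phi_u(Ba)=u^a-u$ defines a map from $X$ to $U$. It is a
homomorphism because $A$ centralizes $U$. The assignment
$u\mapsto\phi_u$ induces a $G$-equivariant embedding of $S$ in
$\Hom(X,U)$.

Since $U\le C_V(A)$, the group $R$ acts trivially on $S$. So the
image of $S$ lies in $\Hom_R(X,U)$, and the $p$-group $G/R$ fixes a
non-zero element of it. This element is a non-trivial
$G$-homomorphism from $X$ to $U$, hence an isomorphism. Part (a) now
follows from Lemma \ref{module}(d). If $G$ acts trivially on $S$,
then $S$ embeds in $\Hom_G(X,U)$ and $\phi_v$ is an isomorphism.
This proves (b).

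For (c), let $z\in Z_k$ fix $v$, and let $r\in R$. Since
$v^r-v\in U$ and $z\in F$, the element $z$ also fixes $v^r$. So
$[z,r^{-1}]=z^{-1}rzr^{-1}$ fixes $v$. By (a), $U_k$ is a $p$-group,
so Lemma \ref{module}(a) applies to $V_k$ with the same subgroup
$R$. It gives $[z,r^{-1}]\in N_k$, and then $[z,r^{-1}]\in Z_{k-1}$
by (b). Thus the image of $z$ in $V_k$ lies in $C_{V_k}(R)$, which
is trivial.
\end{proof}

We can now bound the modules $V_i$ that belong to a given
$U\in\mathcal U$. Let $I_U$ be the set of indices $i$ with
$U_i\cong U$.

\begin{lem}
\label{count} For every $U\in\mathcal U$,
\begin{equation}
\label{crude} \sum_{i\in I_U}\log|V_i|\le2x_U+\binom{m_U}{2}\log|U|
\end{equation}
and
\begin{equation}
\label{fine} \sum_{i\in I_U}\log|V_i|\le2x_U+\frac14m_U^2\log q_U
+10\dim U\sum_{i\in I_U}\avg(G,V_i).
\end{equation}
\end{lem}

\begin{proof}
Put $m=m_U$ and $C=C_G(U)$, and let $p$ be the prime dividing $|U|$.
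Since $F\le C$, there is a chief series of $G$ passing through $C$
and all the $N_k$ and $Z_k$. Its non-central factors below $F$ are
exactly the $U_k$.

Form a directed graph whose vertices are the $m$ factors of this
series that are isomorphic to $U$. For $i\in I_U$, draw an edge from
$U_i$ to $X$ if $X$ lies below $C$ and $S_i(X)\ne0$. Give this edge
the weight $\log|S_i(X)|$. As $Z_i$ centralizes $V_i$, every edge
points upwards in the series. By Lemma \ref{section}(a), the modules
$S_i(X)$ attached to the edges leaving $U_i$ are the non-zero
factors of a series of submodules running from $C_{V_i}(C)$ to
$V_i$. So Lemma \ref{module}(c) shows that the left side of
\eqref{crude} is at most $2x_U$ plus the total weight of the edges.
There are at most $\binom m2$ edges, each of weight at most
$\log|U|$. This proves \eqref{crude}.

For $i\in I_U$ let $e_i$ be twice the mean of $\dim[V_i,g]$ over
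$g\in G$, and put $E=\sum_{i\in I_U}e_i$. We delete edges of two
kinds.

First delete the edges $U_i\to X$ for which $G$ acts non-trivially
on $S_i(X)$. For such an edge, at least half of the elements of $G$
act non-trivially on $S_i(X)$. So at most $e_i$ of these edges leave
$U_i$.

Next delete the remaining edges $U_i\to U_k$ with $\dim V_k>e_i$. We
claim that at most $e_i$ of these leave $U_i$. Otherwise put
$t=\lfloor e_i\rfloor+1$ and take $t$ of them, ending at
$U_{k_1},\dots,U_{k_t}$ with $k_1<\dots<k_t$. Let $K_a=Z_{k_a}$, and
choose
$$v_a\in C_{V_i}(Z_{k_a-1})\setminus C_{V_i}(N_{k_a}).$$
If $a<b$ then $K_a\le Z_{k_b-1}$, so $K_a$ fixes $v_b$. By Lemma
\ref{section}(c), the $K_a$-orbit of $v_a$ has $|V_{k_a}|\ge p^t$
elements. Lemma \ref{tri} now gives $e_i\ge t$, a contradiction.

Let $\Gamma$ be the graph that remains, and let $e$ be its number of
edges. If $U_i\to X$ is an edge of $\Gamma$, then at most $e_i$
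edges leave $X$. Indeed, either $X$ lies above $F$ and no edge
leaves it, or $X=U_k$ and at most $\dim V_k\le e_i$ edges leave it.
Every triangle of the underlying undirected graph contains a path
$U_i\to X\to Y$. So the number $\tau$ of triangles is at most $mE$.

We compare this with the standard lower bound for $\tau$ (see
\cite{MM}). Write $d(X)$ for the undirected degree of $X$ in
$\Gamma$. An edge $XY$ lies in at least $d(X)+d(Y)-m$ triangles, so
$$3\tau\ge\sum_Xd(X)^2-em\ge\frac{4e^2}{m}-em.$$
Therefore $e(4e-m^2)\le3m^2E$. If $e>m^2/4$ this implies
$4e-m^2\le12E$. So in all cases $e\le m^2/4+3E$.

The edges of $\Gamma$ have weight at most $\log q_U\le\log|U|$, by
Lemma \ref{section}(b). At most $2E$ edges were deleted. Hence the
total weight of the original graph is at most
$(1/4)m^2\log q_U+5E\log|U|$. Since $e_i\log p=2\avg(G,V_i)$, we
obtain \eqref{fine}.
\end{proof}

To finish the proof of Theorem \ref{t1}, use \eqref{fine} when
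$\dim U\le12$ and \eqref{crude} when $\dim U\ge13$. Adding over
$\mathcal U$ gives
$$\log|F|=\sum_{i=1}^s\log|V_i|\le\sum_{U\in\mathcal U}w_U
+2\sum_{U\in\mathcal U}x_U+120\sum_{i=1}^s\avg(G,V_i).$$
By Lemma \ref{quad}, \eqref{sumx} and \eqref{add}, the right side is
at most $\ell^2/(4\log3)+124\ell$. Theorem \ref{GM}(b) then yields
$$\log|G|<\frac{\ell^2}{4\log3}+126\ell
=\Big(\frac14\log_3n+126\Big)\log n.$$

\section{Proof of Theorem \ref{t2}}

Let $k$ be a positive integer. Let $G$ be the group of all block
matrices
$$g=\begin{pmatrix}
I_k&g_{12}&g_{13}&g_{14}\\
0&g_{22}&g_{23}&g_{24}\\
0&0&I_k&g_{34}\\
0&0&0&g_{44}
\end{pmatrix}$$
over $\FF_4$, with diagonal blocks of sizes $k,2,k,2$. Here
$g_{22}$ and $g_{44}$ lie in $\SL(2,4)$, and the blocks above the
diagonal are arbitrary. Then
$$|G|=4^{k^2}n_k,\qquad\text{where}\quad n_k=60^2\cdot4^{8k+4}.$$
For $i<j$ let $X_{ij}$ be the subgroup of matrices that agree with
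the identity outside the block $(i,j)$. Let $L_2$ and $L_4$ be the
copies of the simple group $\SL(2,4)$ in the second and fourth
diagonal blocks. These subgroups together generate $G$.

We first check that $G$ is perfect. Each $X_{ij}$ other than
$X_{13}$ is a direct sum of non-trivial irreducible modules for
$L_2$ or for $L_4$, so it lies in $G'$. So do $L_2$ and $L_4$. Also
$[X_{12},X_{23}]=X_{13}$, since every $k\times k$ matrix is a sum of
matrices of rank one. Hence $G=G'$.

Next let $g\in Z(G)$. Since $g$ commutes with $L_2$, the blocks
$g_{12}$, $g_{23}$ and $g_{24}$ vanish and $g_{22}=I_2$. Since it
commutes with $L_4$, the blocks $g_{14}$ and $g_{34}$ vanish and
$g_{44}=I_2$. So $g\in X_{13}$. Since it commutes with $X_{34}$, we
have $g_{13}y=0$ for every $k\times2$ matrix $y$. Thus $g=1$, and
$Z(G)$ is trivial.

To bound the class sizes, consider the abelian normal subgroup
$A=X_{13}X_{14}$. Identify its elements with the pairs $(a,b)$ of
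their blocks in positions $(1,3)$ and $(1,4)$. Conjugation by
$g\in G$ sends $(a,b)$ to $(a,\,ag_{34}+bg_{44})$. So
$[A,g]\le X_{14}$, and $|A:C_A(g)|\le4^{2k}$. It follows that
$$|G:C_G(g)|\le|G:A|\cdot|A:C_A(g)|\le60^2\cdot4^{6k+4}\cdot4^{2k}=n_k.$$
Thus $G$ is an $n_k$-BFC group. Note that
$2^{16k+19}<n_k<2^{16k+20}$. For $k=10$ we have $4^{k^2}>n_k$, so
$|G|>n_k^2$. This is the counterexample in $\SL(24,4)$ mentioned in
the Introduction.

Finally, let $n\ge2^{36}$, and choose $k\ge1$ with
$16k+20\le\log n<16k+36$. Then $G$ is an $n$-BFC group, and
$$\log|G|>2k^2+16k+19>\frac{(16k+36)^2}{128}>\frac{(\log n)^2}{128}.$$

\section{Proof of Theorem \ref{t3}}

We keep the notation of Section 2. Since $m_U\le\mu$, the right side
of \eqref{crude} is at most $(\mu+3)x_U/2$. Adding over $\mathcal U$
and using \eqref{sumx}, we get $\log|F|\le(\mu+3)\ell$. By Theorem
\ref{GM}(b) it follows that $|G|<n^2|F|\le n^{\mu+5}$.

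\end{document}
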